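\documentclass[11pt,leqno]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\As}{\mathcal{A}}

\title{On the optimal domain for the buckling load of a clamped plate with given torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract } We prove that in every dimension $n\geq2$ the ball minimizes the buckling load among open sets of given torsional rigidity. This strengthens the P\'olya--Szeg\H{o} inequality and gives its quantitative form with the optimal exponent. The torsional rigidity can be replaced by the energy of $-\Delta v=\alpha v+1$, for $\alpha$ in an interval which, as $n\to\infty$, fills the range below the first Dirichlet eigenvalue of the ball. We also show that the least ratio of buckling load and first Dirichlet eigenvalue is $1+4/n+O(n^{-3/2})$. The results are new for $n\geq48$. The main proof joins a comparison energy of Dai, Sun and Zhang with an extension of Kohler-Jobin's level set method.

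\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a nonempty open set of finite measure. Its buckling load and its first Dirichlet eigenvalue are
\[
 \Lambda(\Omega):=\inf_{0\neq u\in W^{2,2}_0(\Omega)}\frac{\int_\Omega|\Delta u|^2dx}{\int_\Omega|\nabla u|^2dx},
 \qquad
 \lambda(\Omega):=\inf_{0\neq v\in W^{1,2}_0(\Omega)}\frac{\int_\Omega|\nabla v|^2dx}{\int_\Omega v^2dx}.
\]
For the unit ball $B$ one has $\Lambda(B)=j_{n/2,1}^2$ and $\lambda(B)=j_{n/2-1,1}^2$, where $j_{\nu,i}$ is the $i$-th positive zero of the Bessel function $J_\nu$.

P\'olya and Szeg\H{o} \cite{PS} conjectured that balls have the smallest buckling load at given measure. Ashbaugh and Bucur \cite{AB} obtained existence results in the plane, and Stollenwerk \cite{St} proved that an open, connected minimizer exists in every dimension.

This minimizer has recently been identified. Tang and Zhang \cite{TZ} for $n=2$, and Dai, Sun and Zhang \cite[Theorem 1.1]{DSZ1} for $2\leq n\leq47$, proved that
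\begin{equation}\label{eq:ratio}
 \frac{\Lambda(\Omega)}{\lambda(\Omega)}\geq\frac{\Lambda(B)}{\lambda(B)} .
\end{equation}
Every isoperimetric inequality for $\lambda$ then passes to $\Lambda$. The pointwise argument behind \eqref{eq:ratio} fails for all $n\geq48$. In these dimensions Dai, Sun and Zhang \cite{DSZ2} proved the conjecture by another route and left \eqref{eq:ratio} open.

We build on that route, so we recall its two steps. First, with an explicit convex function $\Psi$, every $u\in W^{2,2}_0(\Omega)$ is transformed into a nonnegative $v\in W^{1,2}_0(\Omega)$ such that
\[
 \E(v):=\int_{\{v>0\}}v^2\,\Psi\Big(\frac{|\nabla v|}{v}\Big)dx\leq\int_\Omega|\Delta u|^2-\Lambda(B)|\nabla u|^2\,dx .
\]
Second, each superlevel set of $v$ is compared with the ball of equal volume, as in the method of Bossel and Daners. This gives $\E(v)\geq0$ provided that $|\Omega|\leq|B|$.

In this paper we keep the first step and remove the volume constraint from the second. For $\alpha\in\R$ let
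\[
 Q_\alpha(\Omega):=\sup_{v\in W^{1,2}_0(\Omega)}\mathcal J_\alpha(v),\qquad
 \mathcal J_\alpha(v):=\int_\Omega 2v+\alpha v^2-|\nabla v|^2\,dx .
\]
This number is finite if and only if $\alpha<\lambda(\Omega)$, and $T(\Omega):=Q_0(\Omega)$ is the torsional rigidity. By the Saint-Venant inequality, $|\Omega|\leq|B|$ implies $T(\Omega)\leq T(B)$, while the latter condition allows sets of arbitrarily large measure. By a theorem of Kohler-Jobin \cite{KJ1,KJ2}, the condition $Q_\alpha(\Omega)\leq Q_\alpha(B)$ becomes weaker still as $\alpha$ grows. We set
\begin{equation}\label{eq:alpha}
 \alpha_n:=\lambda(B)\quad\text{for }n\leq47,\qquad \alpha_n:=\frac{n^2}{4}-8n\quad\text{for }n\geq48 .
\end{equation}
Our main result, Theorem \ref{th:main}, is that for $0\leq\alpha<\alpha_n$
\begin{equation}\label{eq:main}
 Q_\alpha(\Omega)\leq Q_\alpha(B)\quad\Longrightarrow\quad\Lambda(\Omega)\geq\Lambda(B).
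\end{equation}
In particular, in every dimension
\begin{gather}
 \Lambda(\Omega)\,T(\Omega)^{\frac2{n+2}}\geq\Lambda(B)\,T(B)^{\frac2{n+2}},\label{eq:KJ}\\
 \Lambda(\Omega)\,|\Omega|^{\frac2n}\geq\Lambda(B)\,|B|^{\frac2n}\big(1+c_n\As(\Omega)^2\big).\label{eq:stab}
\end{gather}
Here $c_n>0$, and the Fraenkel asymmetry $\As(\Omega)$ is the infimum of $|\Omega\triangle B'|/|\Omega|$ over all balls $B'$ with $|B'|=|\Omega|$. For $n\leq47$ these statements follow at once from \eqref{eq:ratio} and known results. Our contribution is the range $n\geq48$.

The proof has two new ingredients. We show that $\Psi$ is supported from below by parabolas, not only by lines. We then attach to each level of $v$ a radius which depends both on the enclosed volume and on Kohler-Jobin's energy of the enclosed level sets. This radius is selected by maximizing over a family of affine functions of these two quantities.

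Inequality \eqref{eq:ratio} is equivalent to \eqref{eq:main} for all $\alpha\in[0,\lambda(B))$. We do not prove it for $n\geq48$, but we come close in two respects. Our range satisfies $\alpha_n/\lambda(B)=1-O(n^{-2/3})$, and Theorem \ref{th:ratio} shows that \eqref{eq:ratio} holds up to an error $O(n^{-3/2})$.

\section{Optimality of the ball}

We write $m=n-1$, $V(r)=|B|r^n$ and $S=V'$. A dot denotes $r\,\frac{d}{dr}$. For $0\leq\alpha<\lambda(B)$ and $0\leq r\leq1$ we define
\[
 \eta_\alpha(r):=\sum_{i\geq1}\frac{2r}{j_{n/2-1,i}^2-\alpha r^2},\qquad q_\alpha(r):=\int_0^r\eta_\alpha^2S .
\]
Then $\eta_0=r/n$. For $\alpha>0$ the product formula for Bessel functions gives $\alpha\eta_\alpha=-\psi'/\psi$, where $\psi=r^{1-n/2}J_{n/2-1}(\sqrt\alpha\, r)$. Hence
\begin{equation}\label{eq:eta}
 \eta_\alpha'=1+\alpha\eta_\alpha^2-\frac mr\eta_\alpha,\qquad V+\alpha q_\alpha=\eta_\alpha S,\qquad q_\alpha(1)=Q_\alpha(B).
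\end{equation}
The last identity holds because $Q_\alpha(B)$ is the integral of the maximizer. This maximizer is $(\psi/\psi(1)-1)/\alpha$ for $\alpha>0$ and $(1-r^2)/(2n)$ for $\alpha=0$.

We call $v\not\equiv0$ \emph{simple} if it is nonnegative, continuous, piecewise affine and compactly supported in $\Omega$, and if $\nabla v\neq0$ a.e.\ in $\{v>0\}$. Simple functions are dense among the nonnegative elements of $W^{1,2}_0(\Omega)$. To see this, interpolate on a fine triangulation and make the positive nodal values distinct. For simple $v$ and $0<t<\max v$ we set
\[
 \mu(t):=|\{v>t\}|,\qquad P(t):=\mathcal H^{n-1}(\{v=t\}),\qquad\gamma(t):=\int_{\{v=t\}}|\nabla v|\,d\mathcal H^{n-1}.
\]
The function $\mu$ is Lipschitz, and $-\mu'=\int_{\{v=t\}}|\nabla v|^{-1}d\mathcal H^{n-1}$ a.e. The Cauchy--Schwarz and isoperimetric inequalities give
\begin{equation}\label{eq:iso}
 P^2\leq-\mu'\gamma,\qquad P\geq S(r)\Big(\frac{\mu}{V(r)}\Big)^{1-\frac1n}\quad\text{for every }r>0 .
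\end{equation}
For $t_0<\max v$, both $\gamma$ and $1/\gamma$ are bounded on $(0,t_0)$.

The next two lemmata are versions of results of Kohler-Jobin \cite{KJ1,KJ2}. For $\alpha=0$ the function $D$ below is her modified torsional rigidity. We include the short proofs.

\begin{lemma}\label{la:D}
Let $0\leq\alpha<\lambda(B)$ and $Q_\alpha(\Omega)\leq Q_\alpha(B)$. Let $v$ be simple and $0<t_0<\max v$. Then
\begin{equation}\label{eq:D}
 -D'=\frac{(\mu+\alpha D)^2}{\gamma},\qquad D(t_0)=0
\end{equation}
has a Lipschitz solution on $[0,t_0]$, and $0<D\leq Q_\alpha(\Omega)$ on $[0,t_0)$. The radius $\rho(t)$ defined by $q_\alpha(\rho)=D$ is locally Lipschitz on $[0,t_0)$ and satisfies $V(\rho)\leq\mu$.
\end{lemma}

\begin{proof}
Suppose that $D$ exists on $[t_1,t_0]$, and put $\chi=(\mu+\alpha D)/\gamma$. Let $f$ solve $f'=\chi(1+\alpha f)$ with $f(t_1)=0$, and extend $f$ by constants outside $[t_1,t_0]$. By the coarea formula,
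\[
 \mathcal J_\alpha(f(v))=\int_{t_1}^{t_0}(1+\alpha f)^2(2\chi\mu-\chi^2\gamma)\,dt=-\int_{t_1}^{t_0}\big((1+\alpha f)^2D\big)'dt=D(t_1).
\]
Thus $D\leq Q_\alpha(\Omega)$, and $D$ exists on all of $[0,t_0]$. It is strictly decreasing, and $q_\alpha'>0$ on $(0,1]$. This gives the regularity of $\rho$.

Let $W=V(\rho)$. Wherever $W>\mu$, we obtain from \eqref{eq:eta} and \eqref{eq:iso}
\[
 -W'=\frac{(\mu+\alpha D)^2}{\gamma\,\eta_\alpha(\rho)^2}\leq-\mu'\Big(\frac{\mu+\alpha D}{W+\alpha D}\cdot\frac{S(\rho)}{P}\Big)^2\leq-\mu'\,\frac{W^2}{\mu^2}.
\]
So $1/W-1/\mu$ is negative and nonincreasing on each component of $\{W>\mu\}$. Since $W(t_0)<\mu(t_0)$, it also vanishes at the right endpoint of that component. Hence $\{W>\mu\}$ is empty.
\end{proof}

\begin{lemma}\label{la:KJ}
Let $0\leq\alpha\leq\beta<\lambda(B)$ and $Q_\alpha(\Omega)\leq Q_\alpha(B)$. Then $Q_\beta(\Omega)\leq Q_\beta(B)$ and $\lambda(\Omega)\geq\lambda(B)$.
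\end{lemma}

\begin{proof}
In the setting of Lemma \ref{la:D} let $E=q_\beta(\rho)$. Since $\eta_\beta\geq\eta_\alpha$ and $\mu\geq V(\rho)$, we have at the radius $\rho$
\[
 \frac{\eta_\beta}{\eta_\alpha}(\mu+\alpha D)=\frac{\eta_\beta}{\eta_\alpha}(\mu-V)+\eta_\beta S\geq\mu+\beta E .
\]
Therefore $-E'\geq(\mu+\beta E)^2/\gamma$. Young's inequality then gives $-((1+\beta t)^2E)'\geq2(1+\beta t)\mu-\gamma$. We integrate over $(0,t_0)$, use $E(0)\leq Q_\beta(B)$, and let $t_0\to\max v$. This yields $\mathcal J_\beta(v)\leq Q_\beta(B)$, and the first claim follows by density. In particular $Q_\beta(\Omega)$ is finite for every $\beta<\lambda(B)$, which is the second claim.
\end{proof}

We now state the result of \cite{DSZ2} that we use. Let $n\geq48$ and $b=\Lambda(B)$. For $0<r<1$ put $s=\sqrt{1-r^2}$ and
\begin{gather*}
 w:=\frac{\sqrt b\,r\,J_{n/2+1}(\sqrt b\,r)}{J_{n/2}(\sqrt b\,r)},\qquad G:=\frac{16s^2}{3(16+ms^2)},\\
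 \ell:=(1-2G)w+1+mG+\dot G,\qquad p:=\dot w-w+1+mG,\qquad
 y:=\frac{w-1}{r}+\frac{p+\ell-\dot\ell}{2r\ell}.
\end{gather*}
In the notation of \cite{DSZ2}, $\ell=rL$ and $p=r^2D$.

\begin{theorem}[Dai, Sun and Zhang]\label{th:DSZ}
Let $n\geq48$. Then $\ell>0$, $y'>0$, and $y$ maps $(0,1)$ onto $(0,\infty)$. There is a function $h>0$ with $\dot h/h=p/\ell$ such that $h/y$ decreases to $1$ as $r\to1$. The function $K:=h'+mh/r$ satisfies $K'=2yh'$. Define $\Psi$ by
\[
 \Psi(y(r)):=2y(r)h(r)-K(r).
\]
Then $t^2\Psi(|\xi|/t)$ extends continuously to $[0,\infty)\times\R^n$ and is bounded in modulus by $C(t^2+|\xi|^2)$. For every $u\in W^{2,2}_0(\Omega)$ there is a nonnegative $v\in W^{1,2}_0(\Omega)$ with
\begin{equation}\label{eq:DSZ}
 \E(v)\leq\int_\Omega|\Delta u|^2-b|\nabla u|^2\,dx .
\end{equation}
\end{theorem}

For the proof see \cite[Section 2]{DSZ2}, in particular Lemma 2.1 and Proposition 2.2. The measure of $\Omega$ is normalized in that section, but it plays no role in \eqref{eq:DSZ}. Indeed, \eqref{eq:DSZ} is the integral of the pointwise inequality \cite[(2.5)]{DSZ2}, whose two additional terms are divergences.

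\subsection{Convexity of the comparison energy}

In this subsection and the next, $n\geq48$ and $M:=n/2+1\geq25$. Our first aim is a lower bound for $\Psi''$.

The product formula gives $w=\sum_{i\geq1}z_i$ with $z_i=2br^2/(j_{n/2,i}^2-br^2)$, and $\dot z_i=2z_i+z_i^2$. As in \cite[Section 4]{DSZ2} we split off the largest term and write
\[
 z:=z_1=\frac{2r^2}{s^2},\qquad\hat w:=w-z .
\]
From Bessel's equation and from the series,
\begin{equation}\label{eq:w}
 \dot w=w^2-nw+br^2,\qquad 2w+z^2\leq\dot w\leq(2+z)w .
\end{equation}
The bound for $b$ in the next lemma is due to Lorch \cite{Lo}.

\begin{lemma}\label{la:bessel}
There holds $b\geq M^2+4M$ and $\frac12Mr^2\leq M(1-s)\leq\hat w\leq Mr^2$.
\end{lemma}

\begin{proof}
With $\xi=M-\hat w$, the equation in \eqref{eq:w} reads
\begin{equation}\label{eq:xi}
 -\dot\xi=\xi^2-M^2s^2+2\hat w+(b-M^2)r^2-2z\xi .
\end{equation}
As a function of $r^2\in[0,1]$, $\hat w$ is smooth and convex, and it vanishes at $0$. Let $\sigma_0$ and $\sigma_1$ be its slopes at $0$ and $1$. Expanding \eqref{eq:xi} at the endpoints gives
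\[
 \xi(1)=0,\qquad6\sigma_1=b-M^2+2M,\qquad2M\sigma_0=b-4M .
\]
By convexity, $\hat w\leq Mr^2$ and $\sigma_1\geq M$. Hence $b\geq M^2+4M$ and $\hat w\geq\sigma_0r^2\geq Mr^2/2$. Convexity also gives $z\xi\leq2\sigma_1r^2$, so that
\[
 2\hat w+(b-M^2)r^2\geq(6\sigma_1-M)r^2\geq\tfrac52z\xi .
\]
Since $\dot s=-zs/2$, we deduce from \eqref{eq:xi} that $r(\xi/s)'\leq s\big(M^2-(\xi/s)^2\big)$. At $r=0$ we have $\xi/s=M$. Therefore $\xi\leq Ms$.
\end{proof}

We introduce
\[
 Y:=ry,\qquad k:=\frac p\ell=\frac{\dot h}{h},\qquad\phi:=\frac{Mr^2}{Mr^2+4s^2}\leq\min\Big\{1,\frac{Mr^2}4\Big\},
\]
together with $g:=16/(16+ms^2)$, $\kappa:=(1-g)z$ and $\Gamma:=-\dot G$. Direct computation shows
\begin{equation}\label{eq:G}
\begin{gathered}
 G=\tfrac13s^2g\leq\tfrac1{10},\qquad mG=\tfrac{16}3(1-g),\qquad\Gamma=Ggz=\tfrac23r^2g^2,\\
 \dot\Gamma=2(1+\kappa)\Gamma,\qquad\dot\kappa=\kappa(2+\kappa),\qquad M\Gamma=\tfrac{16M}{3m}g(1-g)z\leq\tfrac34z .
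\end{gathered}
\end{equation}
In particular
\begin{equation}\label{eq:ldot}
 \dot\ell=(1-2G)\dot w-\Gamma(n+1+2\kappa-2w).
\end{equation}
We insert this into the definition of $y$. For $N:=\ell Y$ we find, using \eqref{eq:w} in the second line,
\begin{align}
 N&=w\ell-w+G(\dot w+w-g^2z^2)+\Gamma(M-\hat w)\label{eq:N1}\\
  &=(1-G)w^2+Gbr^2+\Gamma(M+\kappa-2w).\label{eq:N2}
\end{align}

\begin{lemma}\label{la:Y}
On $(0,1)$ there holds
\[
 \ell\geq\frac w2+4,\qquad p\geq z^2+w+1,\qquad k\geq1+\frac{z^2}{\ell},\qquad N\geq w(\ell-1),\qquad w-\phi\leq Y\leq w .
\]
\end{lemma}

\begin{proof}
Since $1-g\geq\frac23s^2$, we have
\[
 \ell_0:=1+mG-\Gamma\geq\tfrac13+6(1-g)\geq\tfrac13+4s^2 .
\]
Moreover $w\geq(2+M/2)r^2\geq14r^2$. Hence $\ell\geq\frac45w+\frac{13}3-4r^2\geq\frac w2+4$. The bounds for $p$ and $k$ follow from \eqref{eq:w} and $p-\ell=\dot w-2w+2Gw+\Gamma$.

By \eqref{eq:N1} and \eqref{eq:w} we have $N\geq w\ell-(1-2G)w$. This gives the bound for $N$ and
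\[
 w-Y\leq\frac{(1-2G)w}{(1-2G)w+\ell_0}\leq\frac{w}{w+\ell_0}\leq\phi .
\]
The last step holds because $4s^2w\leq8r^2+4Mr^2s^2\leq Mr^2\ell_0$.

Finally, we use $M-\hat w\leq Ms$ and $Mr^2\leq2w$ in \eqref{eq:N1}:
\[
 N-w\ell+w\leq G(3+z)w+\tfrac43gsw=g\big(\tfrac23+\tfrac13s^2+\tfrac43s\big)w\leq g\big(1+\tfrac53s^2\big)w\leq w .
\]
Thus $Y\leq w$.
\end{proof}

\begin{lemma}\label{la:convex}
For all $r\in(0,1)$ and $t\geq0$, with $y=y(r)$ and $h=h(r)$, there holds
\[
 \Psi(t)\geq\Psi(y)+2h(t-y)+\frac{(t-y)^2}{1+\min\{2,M/y\}} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We bound $\dot y$ from above. Differentiating \eqref{eq:N2} gives
\[
 \dot N-2N=2(1-G)w(\dot w-w)+\Gamma\big[w^2-br^2-2\dot w+\kappa(2M+2+3\kappa-4w)\big].
\]
The square bracket equals
\[
 2z\hat w+\big(\hat w^2-br^2+\kappa(2M-4\hat w)\big)+\big(z^2+2\kappa-2\dot w\big)+\kappa(3\kappa-4z).
\]
The last three terms are nonpositive. For the first of them we use Lemma \ref{la:bessel} and $\kappa(2M-4\hat w)\leq2Mzs^2=4Mr^2$. For the other two we use $\kappa\leq z$ and \eqref{eq:w}. By \eqref{eq:G}, therefore,
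\[
 \dot N-2N\leq2(1-G)w(\dot w-w)+\tfrac32z^2 .
\]
Since $N\geq w(\ell-1)$ and $\ell\geq4$, it follows that
\[
 \ell\,\frac{\dot y}y=\ell-\dot\ell+\ell\,\frac{\dot N-2N}{N}\leq\ell-\dot\ell+2(1-G)(\dot w-w)+\frac{2p}{\ell-1}+\frac{2z^2}w .
\]
By \eqref{eq:ldot}, the first three terms on the right add up to $p+\Gamma(n+2\kappa-2w)\leq p+\frac32z$. As $h\geq y$, we arrive at
\[
 \frac{y'}{h'}\leq\frac{\ell\dot y}{py}\leq1+\delta,\qquad\delta:=\frac{3z}{2p}+\frac4{w+6}+\frac{2z^2}{wp}.
\]

\textbf{Step 2.} We bound $\delta$. From $p\geq z^2+z+1\geq3z$ we get $\delta\leq\frac12+\frac23+\frac23<2$. Next, $z/r\leq z+1$ and $y\leq w/r\leq z+1+\sqrt{M\hat w}$. We use $2z\sqrt{\hat w}\leq p$, $z(z+1)\leq p$ and $4\sqrt{\hat w}\leq\hat w+4$, and obtain term by term
\[
 y\delta\leq\tfrac32\big(1+\tfrac12\sqrt M\big)+\sqrt M+2\leq\tfrac M2 .
\]
The last inequality holds since $M\geq25$.

\textbf{Step 3.} From $K'=2yh'$ we get $\Psi'(y)=2h$ and $\Psi''(y)=2h'/y'$. By the first two steps, $\Psi''(t)\geq2/(1+\min\{2,M/(2t)\})$ for all $t>0$. This bound is nondecreasing in $t$. Taylor's formula therefore gives
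\[
 \Psi(t)-\Psi(y)-2h(t-y)\geq(t-y)^2\int_0^1\frac{2\sigma\,d\sigma}{1+\min\{2,M/(2\sigma y)\}} .
\]
Jensen's inequality for the measure $2\sigma\,d\sigma$ completes the proof.
\end{proof}

\subsection{A radius for each level}

We fix $\alpha\in[0,n^2/4-8n]$ and write $\eta=\eta_\alpha$, $q=q_\alpha$. Note that $\alpha<(n/2-1)^2<\lambda(B)$. We define the weights
\[
 A:=\frac{4\phi}{s^4},\qquad a:=\frac A{y^2},\qquad\theta:=\frac A{yh}\leq a,\qquad c:=\frac A{\eta^2},\qquad\zeta:=K-A,
\]
and the quantities
\[
 e_1:=\frac{\dot\eta}\eta,\qquad e_2:=\frac{\dot A}{2A}=z+1-\Big(1-\frac4M\Big)\phi,\qquad e:=e_2-e_1,\qquad\Sigma:=Y-\alpha r\eta-e .
\]
Then
\begin{equation}\label{eq:czeta}
 \dot c=2ce,\qquad\dot\zeta=2yh(k-\theta e_2).
\end{equation}

\begin{lemma}\label{la:weights}
On $(0,1)$ there holds
\begin{gather}
 1/a\geq1+\min\{2,M/y\},\qquad k-\theta e_2>0,\label{eq:a}\\
 (k-\theta e_1)(k-\theta e_2)\,\Sigma\geq\theta(1-\theta)e^2.\label{eq:key}
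\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate $e$ and $\Sigma$. The series for $\eta$ shows that $1\leq e_1\leq z+1$. Also $0<e_2\leq z+1$, and so $|e|\leq\max\{z,\phi\}$.

By \eqref{eq:eta} and $e_1\geq1$, the function $f=\alpha r\eta$ satisfies $f^2-nf+\alpha r^2\geq0$. It is continuous and vanishes at $0$, so it stays below the smaller root. By convexity of that root in $\alpha$,
\[
 \alpha r\eta\leq\frac n2\Big(1-\sqrt{1-4\alpha r^2/n^2}\Big)\leq\frac{2\alpha}n(1-s)\leq(M-17)(1-s).
\]
With Lemmata \ref{la:bessel} and \ref{la:Y} we conclude that
\begin{equation}\label{eq:Sigma}
 \Sigma\geq\hat w-\alpha r\eta-\frac{4\phi}M\geq17(1-s)-r^2\geq\frac{15}2r^2 .
\end{equation}

\textbf{Step 2.} Let $r^2\leq\frac13$, so that $z\leq3r^2\leq1$. By Lemma \ref{la:Y}, $Y\geq\frac34w\geq\frac34z(1+Ms^2/4)$. Since $a=\phi z^2/(r^2Y^2)$, this gives
\[
 \frac{16}{9a}\geq\frac{r^2}\phi\Big(1+\frac{Ms^2}4\Big)^2=\Big(r^2+\frac{4s^2}M\Big)\Big(1+\frac{Ms^2}4\Big)^2 .
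\]
The right hand side is log-concave in $r^2$, and it exceeds $8$ at $r^2=0$ and at $r^2=\frac13$. Hence $a\leq\frac14$. Since $(r^2+4s^2/M)(1+Ms^2/4)\geq1$, the same inequality gives $a\phi\leq\frac{16}9r^2$.

As $k\geq1$, both $k-\theta e_1$ and $k-\theta e_2$ are at least $\frac12$. This proves \eqref{eq:a}. Moreover,
\[
 \theta e^2\leq\max\{az,a\phi\}\leq\tfrac{16}9r^2\leq\tfrac14\Sigma ,
\]
which proves \eqref{eq:key}.

\textbf{Step 3.} Let $r^2\geq\frac13$ and $\sigma:=(z+1)/Y$. Then $a\leq\sigma^2$, because $z/r\leq z+1$. We prove the bound for $a$ in \eqref{eq:a}, together with
\begin{equation}\label{eq:k}
 \sigma<1\qquad\text{and}\qquad k\geq\tfrac12\sigma(1+\sigma)(z+1).
\end{equation}

Assume first that $s\geq\frac38$. Then
\[
 Y-2(z+1)\geq\hat w-z-3\geq24-25s-2s^{-2}>0,
\]
because the last expression is concave in $s$ and positive at $s=\frac38$ and at $s=\sqrt{2/3}$. Thus $\sigma\leq\frac12$ and $a\leq\frac14$. Since $\ell\leq w+1+mG\leq Y+8$, we obtain
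\[
 Yk\geq Y+\frac{z^2Y}{Y+8}\geq(z+1)\Big(2+\frac{z^2}{z+5}\Big)\geq\frac34(z+1)^2 .
\]
The last step is $(z-5)^2\geq0$. This gives \eqref{eq:k}.

Now assume that $s\leq\frac38$. Then $\hat w\geq\frac58M>15$ and $\frac1\sigma-1\geq\frac{\hat w-2}{z+1}>0$. Since $y\geq z+1$, we get
\[
 \frac1a\geq1+\frac{2(\hat w-2)}{z+1}\geq1+\frac My .
\]
Furthermore, $\ell-w\leq1+G(m-2\hat w)\leq1+\frac38mG\leq3$, and hence $\ell-z\leq\frac32(\hat w-2)$. By the Cauchy--Schwarz inequality, $(z+1)^2\leq(1+z^2/\ell)(1+\ell)\leq k(1+\ell)$. Therefore
\[
 \frac{z+1}k\leq1+\frac{\ell-z}{z+1}\leq\frac{3-\sigma}{2\sigma}\leq\frac2{\sigma(1+\sigma)},
\]
which is \eqref{eq:k}.

\textbf{Step 4.} Let again $r^2\geq\frac13$. By \eqref{eq:k}, $\theta<1$ and $k\geq\frac12(\sqrt\theta+\theta)(z+1)$. Hence
\begin{align*}
 k-\theta\max\{e_1,e_2\}&\geq\tfrac12(\sqrt\theta-\theta)(z+1)>0,\\
 k-\theta\min\{e_1,e_2\}&\geq\tfrac12(\sqrt\theta+\theta)|e| .
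\end{align*}
It remains to check that $\S\geq4|e|/(z+1)$, where $\S$ stands for $\Sigma$. Here $|e|\leq z$, so $4|e|/(z+1)\leq8r^2/(1+r^2)\leq6r^2$, and \eqref{eq:Sigma} applies.
\end{proof}

The following proposition takes the place of the volume comparison in \cite{DSZ2}.

\begin{proposition}\label{prop:E}
Let $n\geq48$, $0\leq\alpha\leq n^2/4-8n$ and $Q_\alpha(\Omega)<Q_\alpha(B)$. Then $\E(v)\geq0$ for every nonnegative $v\in W^{1,2}_0(\Omega)$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:DSZ}, $\E$ is continuous with respect to the $W^{1,2}$-norm. So we may assume that $v$ is simple. We fix $0<t_0<\max v$ and take $D$ and $\rho$ from Lemma \ref{la:D}.

\textbf{Step 1.} We choose the radius. For $0\leq t<t_0$ let
\[
 H(r,t):=h(r)S(r)+\zeta(r)\big(\mu(t)-V(r)\big)+c(r)\big(D(t)-q(r)\big),\qquad Z(t):=\sup_{\rho(t)\leq r<1}H(r,t).
\]
By \eqref{eq:czeta} and \eqref{eq:a}, $\zeta$ is increasing. Since $K>0$ and $A(0)=0$, it is nonnegative. Lemma \ref{la:D} now gives $Z(t)\geq H(\rho(t),t)\geq0$.

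As $r\to1$, we have $h\sim y\sim\ell\sim z$ and $K\sim p\sim A\sim z^2$. Thus $h$ and $\zeta$ are $o(c)$. Since $D\leq Q_\alpha(\Omega)<q(1)$, it follows that $H(r,t)\to-\infty$ uniformly in $t$. So the supremum is attained, and all maximizers lie below a fixed $r_1<1$.

We abbreviate $X_1=\mu(t)-V(r)$ and $X_2=q(r)-D(t)$. Because $(hS)'=KS=\zeta V'+cq'$, we have $\partial_rH=\zeta'X_1-c'X_2$. At $r=\rho(t)$ this derivative is nonnegative. Consequently, every maximizer satisfies
\begin{equation}\label{eq:stat}
 \zeta'X_1=c'X_2,\qquad0\leq X_2\leq q\leq\eta^2V .
\end{equation}
Now $Z$ is the maximum over $\sigma\in[0,1]$ of the functions $t\mapsto H((1-\sigma)\rho(t)+\sigma r_1,t)$. Hence it is locally Lipschitz on $[0,t_0)$, and at a.e.\ $t$ its derivative is that of a maximizing function. Since $\partial_rH=0$ at a maximizer, we obtain
\begin{equation}\label{eq:Z}
 Z'=\zeta\mu'+cD'\qquad\text{a.e.}
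\end{equation}
Here and below, all radial functions are evaluated at a maximizer $r$ for the level $t$.

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:level}
 F:=\frac{\theta h}\eta(\mu+\alpha D)+(1-\theta)hP-Z\geq0 .
\end{equation}
By \eqref{eq:eta}, $\mu+\alpha D=\eta S+X_1-\alpha X_2$. For $\xi>-1$ we have $(1+\xi)^{1-1/n}\geq(1+\xi)(1-\xi/n)$. With $\xi=X_1/V$, \eqref{eq:iso} therefore gives
\[
 P\geq S+\frac mrX_1-\frac{X_1^2}{rV}.
\]
It follows that
\[
 F\geq\Big(\frac{\theta h}\eta+\frac{m(1-\theta)h}r-\zeta\Big)X_1+\Big(c-\frac{\alpha\theta h}\eta\Big)X_2-\frac{(1-\theta)h}{rV}X_1^2 .
\]
We have $\zeta=\frac hr(k+m-\theta Y)$, and $e_1=r/\eta+\alpha r\eta-m$ by \eqref{eq:eta}. So the coefficients of $X_1$ and $X_2$ are
\[
 \frac hr\big(\theta\Sigma-(k-\theta e_2)\big)\qquad\text{and}\qquad\frac cY(\Sigma+e).
\]
By \eqref{eq:czeta} and \eqref{eq:stat}, there is a $\tau\geq0$ such that
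\[
 X_1=\tau ce,\qquad X_2=\tau yh(k-\theta e_2),\qquad\frac{\tau c}V\leq\frac\theta{k-\theta e_2}.
\]
Inserting this, we get
\[
 F\geq\frac{\tau ch}r\Big((k-\theta e_1)\Sigma-\frac{\theta(1-\theta)e^2}{k-\theta e_2}\Big),
\]
which is nonnegative by \eqref{eq:key}.

\textbf{Step 3.} Lemma \ref{la:convex} and \eqref{eq:a} show that, on $\{v=t\}$,
\[
 t^2\Psi(|\nabla v|/t)\geq a|\nabla v|^2+2(1-\theta)h\,t|\nabla v|-\zeta t^2 .
\]
We divide by $|\nabla v|$ and integrate over the level set. With \eqref{eq:D}, \eqref{eq:Z} and $\sqrt{ac}=\theta h/\eta$ we obtain, for a.e.\ $t$,
\begin{align*}
 \int_{\{v=t\}}\frac{t^2\Psi(|\nabla v|/t)}{|\nabla v|}\,d\mathcal H^{n-1}-(t^2Z)'
 &\geq a\gamma+ct^2\frac{(\mu+\alpha D)^2}\gamma+2t(1-\theta)hP-2tZ\\
 &\geq2tF\geq0 .
\end{align*}
For $t_1<t_0$ the coarea formula now gives
\[
 \int_{\{0<v<t_1\}}v^2\Psi(|\nabla v|/v)\,dx\geq t_1^2Z(t_1)\geq0 .
\]
Letting $t_1$ and $t_0$ tend to $\max v$ proves the proposition.
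\end{proof}

\subsection{The optimal domain}

From here on $n\geq2$ is arbitrary. We shall use the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}: there is a $c_n'>0$ such that
\begin{equation}\label{eq:BDV}
 |\Omega|=|B|\quad\Longrightarrow\quad T(B)\geq\big(1+c_n'\As(\Omega)^2\big)T(\Omega).
\end{equation}

\begin{theorem}\label{th:main}
Let $n\geq2$ and $0\leq\alpha<\alpha_n$, with $\alpha_n$ as in \eqref{eq:alpha}. If $\Omega\subset\R^n$ is an open set of finite measure with $Q_\alpha(\Omega)\leq Q_\alpha(B)$, then
\[
 \Lambda(\Omega)\geq\Lambda(B).
\]
If equality holds, then $\Omega$ is a ball of radius one up to a null set.
\end{theorem}

\begin{proof}
For $n\leq47$ the inequality follows from Lemma \ref{la:KJ} and \eqref{eq:ratio}. Let $n\geq48$. For $0<\tau<1$, scaling gives
\[
 Q_\alpha(\tau\Omega)=\tau^{n+2}Q_{\tau^2\alpha}(\Omega)<Q_\alpha(B).
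\]
By Proposition \ref{prop:E} and \eqref{eq:DSZ}, $\tau^{-2}\Lambda(\Omega)=\Lambda(\tau\Omega)\geq\Lambda(B)$. We let $\tau\to1$.

Suppose now that $\Lambda(\Omega)=\Lambda(B)$. Let $(\lambda_i,\varphi_i)$ be the orthonormal Dirichlet eigenpairs of $\Omega$. By Lemma \ref{la:KJ}, the function
\[
 \beta\mapsto Q_\beta(\Omega)=\sum_i\frac{(\int_\Omega\varphi_i\,dx)^2}{\lambda_i-\beta}
\]
is analytic on $(-\infty,\lambda(B))$, and $Q_\beta(\Omega)\leq Q_\beta(B)$ for $\alpha<\beta<\alpha_n$. If this inequality were strict for one such $\beta$, it would persist for $\tau\Omega$ with some $\tau>1$. That contradicts the first part, since $\Lambda(\tau\Omega)<\Lambda(B)$.

By analyticity, $Q_\beta(\Omega)=Q_\beta(B)$ for all $\beta<\lambda(B)$. In particular $T(\Omega)=T(B)$. By Parseval's identity, $|\beta|Q_\beta(\Omega)\to|\Omega|$ as $\beta\to-\infty$, and so $|\Omega|=|B|$. Now \eqref{eq:BDV} gives $\As(\Omega)=0$.
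\end{proof}

We take $\alpha=0$ and use scale invariance.

\begin{corollary}\label{cor:KJ}
Inequality \eqref{eq:KJ} holds for every $n\geq2$. Equality forces $\Omega$ to be a ball up to a null set.
\end{corollary}

This brings us back to the problem with prescribed measure.

\begin{corollary}\label{cor:stab}
Inequality \eqref{eq:stab} holds for every $n\geq2$, and the exponent $2$ cannot be lowered.
\end{corollary}

\begin{proof}
Let $|\Omega|=|B|$. By \eqref{eq:KJ} and \eqref{eq:BDV},
\[
 \frac{\Lambda(\Omega)}{\Lambda(B)}\geq\big(1+c_n'\As(\Omega)^2\big)^{\frac2{n+2}} .
\]
Since $\As\leq2$, this implies \eqref{eq:stab}.

For optimality, let $X\neq0$ be a symmetric, trace-free matrix, and let $u$ be the radial first buckling eigenfunction of $B$. The ellipsoids $\exp(\varepsilon X)B$ have measure $|B|$ and asymmetry comparable to $|\varepsilon|$. The Rayleigh quotient of $u\circ\exp(-\varepsilon X)$ is smooth in $\varepsilon$. Its derivative at $0$ is a rotation invariant linear function of $X$, hence zero. So the buckling load of these ellipsoids is at most $\Lambda(B)+O(\varepsilon^2)$.
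\end{proof}

\subsection{Comparison with the first Dirichlet eigenvalue}

We finally estimate the ratio in \eqref{eq:ratio} directly. The idea of testing $\lambda(\Omega)$ with a homogeneous function of $u$ and $|\nabla u|$ comes from \cite{TZ,DSZ1}. Our choice is not exact on the ball, but it works in every dimension.

\begin{theorem}\label{th:ratio}
For every $n\geq2$ there holds
\[
 \lambda(\Omega)\leq\Big(1-\frac{4\sqrt n}{(1+\sqrt n)^3}\Big)\Lambda(\Omega).
\]
In particular, $\inf_\Omega\Lambda(\Omega)/\lambda(\Omega)=1+4/n+O(n^{-3/2})$.
\end{theorem}

\begin{proof}
Let $L=1+\sqrt n$, $\varepsilon=4\sqrt n/L^3\leq1$ and $0\neq u\in C_c^\infty(\Omega)$. After a dilation we may assume that $\int|\Delta u|^2=\int|\nabla u|^2$. We have to show that $\lambda(\Omega)\leq1-\varepsilon$. Put
\[
 v:=\big(u^2+L|\nabla u|^2\big)^{1/2},\qquad I:=L|D^2u|^2+|\nabla u|^2+(\Delta u+u)^2 .
\]
The function $v$ is Lipschitz with compact support, and integration by parts gives $\int I=\int v^2$. So it suffices to prove that $I\geq|\nabla v|^2+\varepsilon v^2$ a.e. On $\{\nabla u=0\}$ this is clear, since there $I=v^2$ and $\nabla v=0$ a.e.

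Where $\nabla u\neq0$, let $\nu=\nabla u/|\nabla u|$. We write $D^2u\,\nu=X\nu+\xi$ with $\xi\perp\nu$, and $\tau=\Delta u-X$. Then
\[
 |D^2u|^2\geq X^2+|\xi|^2+\frac{\tau^2}m,\qquad|\nabla v|^2\leq\frac{|\nabla u|^2(u+LX)^2}{v^2}+L|\xi|^2 .
\]
Subtracting, we get
\[
 I-|\nabla v|^2\geq R:=(\Delta u+u)^2+\frac L{v^2}\big(|\nabla u|^2-uX\big)^2+\frac Lm\tau^2 .
\]
We apply the Cauchy--Schwarz inequality to the identity
\[
 u^2+|\nabla u|^2=u(\Delta u+u)+\big(|\nabla u|^2-uX\big)-u\tau .
\]
With $t=u^2/(u^2+|\nabla u|^2)$ it gives $u^2+|\nabla u|^2\leq(1+nt/L)R$. Consequently,
\[
 \frac{v^2}R\leq(L-\sqrt n\,t)\Big(1+\frac{nt}L\Big)=\frac L{\sqrt n}\Big(\sqrt n-\frac{nt}L\Big)\Big(1+\frac{nt}L\Big)\leq\frac{L^3}{4\sqrt n}.
\]
This proves the first claim.

The matching upper bound for the infimum is given by the ball. The expansion $j_{\nu,1}=\nu+a_1\nu^{1/3}+a_2\nu^{-1/3}+O(\nu^{-1})$ (see \cite[\S10.21]{NIST}) yields $\Lambda(B)/\lambda(B)=1+4/n+O(n^{-5/3})$.
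\end{proof}

Altogether, the ball remains optimal for the buckling load in every dimension when the bound on the measure is relaxed to a bound on the torsional rigidity. For a minimizing sequence with given measure, as considered in \cite{St}, the asymmetry is at most a constant times the square root of the excess load. What remains open for $n\geq48$ is the rest of the interval $[0,\lambda(B))$ in Theorem \ref{th:main}, that is, inequality \eqref{eq:ratio} itself.

\begin{thebibliography}{99}

\bibitem{AB} M.~S. Ashbaugh and D.~Bucur. On the isoperimetric inequality for the buckling of a clamped plate. \emph{Z. Angew. Math. Phys.} 54 (2003), 756--770.

\bibitem{BDV} L.~Brasco, G.~De Philippis and B.~Velichkov. Faber--Krahn inequalities in sharp quantitative form. \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{DSZ1} G.~Dai, Y.~Sun and Y.~Zhang. The P\'olya--Szeg\H{o} buckling conjecture in dimensions two through forty-seven. arXiv:2611.15243, 2026.

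\bibitem{DSZ2} G.~Dai, Y.~Sun and Y.~Zhang. The P\'olya--Szeg\H{o} buckling conjecture in dimensions forty-eight and above. arXiv:2612.19973, 2026.

\bibitem{KJ1} M.-T. Kohler-Jobin. Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique I, II. \emph{Z. Angew. Math. Phys.} 29 (1978), 757--766, 767--776.

\bibitem{KJ2} M.-T. Kohler-Jobin. Isoperimetric monotonicity and isoperimetric inequalities of Payne--Rayner type for the first eigenfunction of the Helmholtz problem. \emph{Z. Angew. Math. Phys.} 32 (1981), 625--646.

\bibitem{Lo} L.~Lorch. Some inequalities for the first positive zeros of Bessel functions. \emph{SIAM J. Math. Anal.} 24 (1993), 814--823.

\bibitem{NIST} F.~W.~J. Olver et al. (eds.). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}. \emph{Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press, 1951.

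\bibitem{St} K.~Stollenwerk. On the optimal domain for minimizing the buckling load of a clamped plate. arXiv preprint, 2021.

\bibitem{TZ} Tang and Zhang. Preprint on the planar P\'olya--Szeg\H{o} buckling conjecture, as reported in \cite{DSZ1,DSZ2}.

\end{thebibliography}

\end{document}
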